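\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lemalpha}[thmalpha]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\newcommand{\CAlg}{\mathsf{C^*Alg}}
\newcommand{\QSys}{\mathsf{QSys}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\xz}{\boxtimes}
\newcommand{\cspan}{\overline{\operatorname{span}}}

\begin{document}
\title{A short proof of Q-system completeness for $\rm C^*$-correspondences}
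\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Hern\'andez Palomares, Jones, and Penneys proved that unital $\rm C^*$-algebras and their right correspondences form a Q-system complete $\rm C^*$ 2-category.
We give a short proof whose only analytic tools are creation operators and the density of the algebraic tensor product.
It uses no conditional expectations, bases, or index theory, and degenerate Q-systems need no separate treatment.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Q-system} over a unital $\rm C^*$-algebra $B$ is a $B-B$ correspondence $Q$ with an associative unital multiplication $m:Q\xz_BQ\to Q$ which is a coisometry and satisfies the Frobenius relation.
The notion goes back to Longo's work on subfactors \cite{Lon94}.
Q-systems play the role of projections one categorical level up (cf.~\cite{DR18,GJF19}), and formally splitting all of them embeds a $\rm C^*$ 2-category $\cC$ into its \emph{Q-system completion} $\QSys(\cC)$.
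When this embedding is a $\dag$ 2-equivalence, $\cC$ is called \emph{Q-system complete}.
This article gives a new proof of the main theorem of \cite{CHPJP22}.

\begin{thmalpha}[{\cite{CHPJP22}}]
\label{thm:main}
Unital $\rm C^*$-algebras, right correspondences, and adjointable bimodule maps form a Q-system complete $\rm C^*$ 2-category $\CAlg$.
\end{thmalpha}

The task is to split $Q$ through some $\rm C^*$-algebra $C$, and the natural candidate is $Q$ itself.
The difficulty is that there are then two inner products, with values in $B$ and in $C$.
The axioms provide an adjoint of the multiplication for the first, while a splitting needs an adjoint for the second.

The proof in \cite{CHPJP22} passes between the two through index theory.
It cuts $B$ down to the support of $Q$ using a spectral gap result of \cite{Zit07}, builds a conditional expectation, and proves a Pimsner--Popa inequality.
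It then obtains a finite basis from \cite{KPW04}, writes the adjoint in this basis, and normalizes by the Watatani index \cite{Wat90}; see \cite[Ex.~3.10, Lem.~3.11, Ex.~3.25, and \S4]{CHPJP22}.
We replace all of these steps by the following observation.
For $x\in Q$, write $T_x(y):=x\xz y$ and $L_x:=mT_x$.

\begin{lemalpha}
\label{lem:key}
The operator $m^\dag$ lies in the norm closed span $Z$ of the operators $T_xL_y$, for $x,y\in Q$.
\end{lemalpha}

The lemma is used twice.
Multiplying $m^\dag$ on the left by $T_x^\dag$ shows that the closed algebra $C$ spanned by the $L_x$ is self-adjoint.
Multiplying it on the right by elements of $C$ produces the missing adjoint, because $Z$ is a copy of the Hilbert $C$-module $Q\xz_BC$.
The rest of the proof is formal, and we include it.
From \cite{CHPJP22} we assume only the construction of $\QSys(\CAlg)$, which is needed to state the theorem.

Several ingredients are well known.
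The algebra $C$ is the realization of $Q$ from \cite[\S4.1]{CHPJP22}, which adapts \cite{LR04,Hen14}.
Earlier cases of realization include \cite{Vic11} for $B=\mathbb C$, \cite{HR18} for Hilbert modules over commutative $\rm C^*$-algebras, and \cite{GY20} for finite direct sums of $\rm II_1$ factors.
The formula for $m^\dag$ behind Lemma \ref{lem:key} holds for any Frobenius algebra, and viewing Hilbert modules as spaces of operators is standard \cite[Ch.~8]{BLM04}.
The formal Lemma \ref{lem:formal} is one direction of \cite[Thm.~3.36]{CHPJP22}, a criterion which Ghosh has applied to another 2-category \cite{Gho23}.
Our contribution is to read the splitting directly off Lemma \ref{lem:key}.

\section{Background}

\begin{defn}
For right Hilbert $B$-modules $X,Y$, let $\cL(X,Y)$ be the Banach space of adjointable maps, with adjoint $\dag$, and let $\cL(X):=\cL(X,X)$.
The objects of $\CAlg$ are unital $\rm C^*$-algebras.\footnote{We allow the zero algebra, which splits the zero Q-system.}
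A 1-morphism ${}_AX_B$ is a right Hilbert $B$-module with a unital $*$-homomorphism $A\to\cL(X)$, and the 2-morphisms are the adjointable bimodule maps.
The composite $X\xz_BY$ of ${}_AX_B$ and ${}_BY_C$ is the separated completion of the algebraic tensor product for the inner product
$$
\langle \xi\xz\eta\,|\,\xi'\xz\eta'\rangle=\big\langle \eta\,\big|\,\langle\xi|\xi'\rangle\eta'\big\rangle ,
$$
and the identity 1-morphism is $1_B:={}_BB_B$.
We suppress associators and unitors, and we write composition of operators as juxtaposition.
\end{defn}

\begin{ex}[Creation operators]
Let $\pi:B\to\cL(Y)$ be the left action on ${}_BY_C$.
For $\xi\in X_B$, the map $T_\xi:Y\to X\xz_BY$ given by $\eta\mapsto\xi\xz\eta$ has adjoint $\xi'\xz\eta\mapsto\langle\xi|\xi'\rangle\eta$.
Hence
\begin{equation}
\label{eq:creation}
T_\xi^\dag T_{\xi'}=\pi(\langle\xi|\xi'\rangle)
\qquad\text{and}\qquad
\|T_\xi\|\le\|\xi\|.
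\end{equation}
\end{ex}

\section{Q-systems and their splittings}

\subsection{Q-systems and bimodules}

We recall the definitions of \cite[\S3]{CHPJP22}.

\begin{defn}
A \emph{Q-system} is a correspondence ${}_BQ_B$ with 2-morphisms $m:Q\xz_BQ\to Q$ and $i:1_B\to Q$ such that:
\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} (associativity) $m(m\xz\id)=m(\id\xz m)$,
\item\label{Q2} (unitality) $m(i\xz\id)=\id=m(\id\xz i)$,
\item\label{Q3} (Frobenius) $(\id\xz m)(m^\dag\xz\id)=m^\dag m=(m\xz\id)(\id\xz m^\dag)$,
\item\label{Q4} (separability) $mm^\dag=\id$.
\end{enumerate}
A \emph{left $Q$-module} is a correspondence ${}_BX_C$ with a 2-morphism $\lambda:Q\xz_BX\to X$ such that:
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $\lambda(m\xz\id)=\lambda(\id\xz\lambda)$,
\item\label{M2} $\lambda(i\xz\id)=\id$,
\item\label{M3} $(\id\xz\lambda)(m^\dag\xz\id)=\lambda^\dag\lambda=(m\xz\id)(\id\xz\lambda^\dag)$,
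\item\label{M4} $\lambda\lambda^\dag=\id$.
\end{enumerate}
Right modules $(Y,\rho)$ satisfy the mirror images of these axioms, and a \emph{bimodule} has commuting left and right actions.
\end{defn}

\begin{defn}
The $\rm C^*$ 2-category $\QSys(\CAlg)$ consists of Q-systems, bimodules, and those 2-morphisms of $\CAlg$ which intertwine the actions.
The identity 1-morphism of $Q$ is $Q$.
The composite $Y\otimes_QX$ is the range of the projection
$$
p_{Y,X}:=(\id_Y\xz\lambda)(\rho^\dag\xz\id_X),
$$
so there is a bimodular coisometry $u:Y\xz_BX\to Y\otimes_QX$ with $u^\dag u=p_{Y,X}$.
Through these coisometries, the associators and the tensor product of 2-morphisms are induced from $\CAlg$, and the unitors are induced from the actions.
The $\dag$ 2-functor $\iota:\CAlg\to\QSys(\CAlg)$ sends $B$ to the trivial Q-system $1_B$, and regards each correspondence as a bimodule via its unitors.
\end{defn}

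\subsection{Splittings}

The next definition is a unitary form of the condensations of \cite{GJF19}.

\begin{defn}
A \emph{splitting} of a Q-system ${}_BQ_B$ consists of a unital $\rm C^*$-algebra $C$, correspondences ${}_BX_C$ and ${}_CY_B$, a coisometric 2-morphism $\varepsilon:Y\xz_BX\to 1_C$, and a unitary 2-morphism $w:X\xz_CY\to Q$ such that
\begin{equation}
\label{eq:split}
m(w\xz w)=w(\id_X\xz\varepsilon\xz\id_Y).
\end{equation}
\end{defn}

\begin{lem}[{cf.~\cite[Prop.~A.4.2]{DR18} and \cite[Thm.~3.36]{CHPJP22}}]
\label{lem:formal}
A splitting gives a unitary adjoint equivalence between $Q$ and $1_C$ in $\QSys(\CAlg)$.
That is, $X$ is a $Q-1_C$ bimodule, $Y$ is a $1_C-Q$ bimodule, and there are bimodular unitaries $w:X\otimes_{1_C}Y\to Q$ and $v:Y\otimes_QX\to1_C$ with
\begin{equation}
\label{eq:zigzag}
w\otimes\id_X=\id_X\otimes v
\qquad\text{and}\qquad
\id_Y\otimes w=v\otimes\id_Y.
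\end{equation}
\end{lem}
\begin{proof}
Identify $Q$ with $X\xz_CY$ via $w$.
Set $\lambda:=\id_X\xz\varepsilon$ and $\rho:=\varepsilon\xz\id_Y$, so that \eqref{eq:split} reads $m=\lambda\xz\id_Y=\id_X\xz\rho$.
With $S:=Y\xz_BX$, the interchange law gives
\begin{gather}
\varepsilon(\varepsilon\xz\id_S)=\varepsilon(\id_S\xz\varepsilon),
\label{eq:int1}
\\
(\id_S\xz\varepsilon)(\varepsilon^\dag\xz\id_S)=\varepsilon^\dag\varepsilon=(\varepsilon\xz\id_S)(\id_S\xz\varepsilon^\dag).
\label{eq:int2}
\end{gather}
Applying $\id_X\xz-$ to \eqref{eq:int1}, \eqref{eq:int2}, and $\varepsilon\varepsilon^\dag=\id$ yields \ref{M1}, \ref{M3}, and \ref{M4}.
By \ref{M1} and \ref{Q2},
$$
\lambda(i\xz\id_X)\lambda=\lambda(\id_Q\xz\lambda)(i\xz\id_Q\xz\id_X)=\lambda(m\xz\id_X)(i\xz\id_Q\xz\id_X)=\lambda,
$$
and multiplying on the right by $\lambda^\dag$ yields \ref{M2}.
Symmetrically, $(Y,\rho)$ is a right $Q$-module.

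The identity $m=\lambda\xz\id_Y=\id_X\xz\rho$ says that $w$ is $Q-Q$ bimodular.
The first equality in \eqref{eq:int2} says that $p_{Y,X}=\varepsilon^\dag\varepsilon$.
Thus the coisometries $u$ and $\varepsilon$ have the same source projection, so $v:=\varepsilon u^\dag$ is unitary and $vu=\varepsilon$.
Finally, both sides of the first equation in \eqref{eq:zigzag} are induced by $\lambda:X\xz Y\xz X\to X$, and both sides of the second are induced by $\rho$.
\end{proof}

\section{Q-systems in \texorpdfstring{$\CAlg$}{C*Alg} split}

\subsection{Realization by creation operators}

Fix a Q-system $({}_BQ_B,m,i)$, and let $\pi:B\to\cL(Q)$ be its left action.

\begin{construction}
For $x\in Q$, we have $T_x\in\cL(Q,Q\xz_BQ)$ and $L_x:=mT_x\in\cL(Q)$.
Taking closures in operator norm, define
$$
C:=\cspan\{L_x \mid x\in Q\}
\qquad\text{and}\qquad
Z:=\cspan\{T_xL_y \mid x,y\in Q\}.
$$
For $b\in B$, $c\in C$, and $x\in Q$, we have
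\begin{equation}
\label{eq:L}
\pi(b)=L_{i(b)}
\qquad\text{and}\qquad
cL_x=L_{cx}.
\end{equation}
The first identity is \ref{Q2}.
The second is \ref{Q1} when $c=L_y$, and it follows for all $c$ by continuity.
So $C$ is a closed unital algebra containing $\pi(B)$.
Checking on the spanning operators $T_xL_y$ and using \eqref{eq:creation}, we get
\begin{equation}
\label{eq:Z}
ZC\subset Z,
\qquad
mZ\subset C,
\qquad\text{and}\qquad
T_x^\dag Z\subset C\quad\text{for all }x\in Q.
\end{equation}
\end{construction}

\begin{lem*}[Lemma \ref{lem:key}]
$m^\dag\in Z$.
\end{lem*}
\begin{proof}
By \eqref{eq:creation}, the linear map
$$
\Phi:Q\xz_BQ\longrightarrow\cL(Q,Q\xz_BQ),
\qquad
\Phi(\zeta):=(\id\xz m)T_\zeta,
$$
is bounded.
Since $\Phi(x\xz y)=T_xL_y$, its range lies in $Z$.
Put $e:=i(1)$.
For $y\in Q$, \ref{Q2} and \ref{Q3} give
$$
m^\dag y=m^\dag m(e\xz y)=(\id\xz m)\big((m^\dag e)\xz y\big).
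$$
Hence $m^\dag=\Phi(m^\dag e)\in Z$.
\end{proof}

\begin{prop}
\label{prop:split}
Every Q-system in $\CAlg$ has a splitting.
\end{prop}
\begin{proof}
By Lemma \ref{lem:key} and \eqref{eq:Z}, $L_x^\dag=T_x^\dag m^\dag\in C$, so $C$ is a unital $\rm C^*$-subalgebra of $\cL(Q)$.
We thus have correspondences $X:={}_BC_C$, with left action through $\pi$, and $Y:={}_CQ_B$.

\smallskip\noindent\underline{The coisometry $\varepsilon$:}
For $x,y\in Y$ and $c,d\in X$, \eqref{eq:creation} gives
$$
\langle x\xz c\,|\,y\xz d\rangle=c^\dag\pi(\langle x|y\rangle)d=(T_xc)^\dag(T_yd).
$$
Hence $x\xz c\mapsto T_xc$ extends to a right $C$-linear isometry of $Y\xz_BX$ onto $Z$.
We identify these spaces, so that $\langle z|z'\rangle=z^\dag z'$.
By \eqref{eq:Z} and Lemma \ref{lem:key}, there are maps
$$
\varepsilon:Z\to C,\quad z\mapsto mz,
\qquad\text{and}\qquad
C\to Z,\quad c\mapsto m^\dag c.
$$
They are adjoint to each other because $(mz)^\dag c=z^\dag(m^\dag c)$, and so $\varepsilon\varepsilon^\dag=\id$ by \ref{Q4}.
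Since $\varepsilon(x\xz c)=L_xc$, the map $\varepsilon$ is left $C$-linear by \eqref{eq:L}.

\smallskip\noindent\underline{The unitary $w$:}
The left unitor $c\xz x\mapsto cx$ of $Y$ is a $B-B$ bimodular unitary $w:X\xz_CY\to Q$.
On $c\xz x\xz d\xz y$, the two sides of \eqref{eq:split} take the values $L_{cx}dy$ and $cL_xdy$, which agree by \eqref{eq:L}.
\end{proof}

\begin{rem}
By \eqref{eq:L} and \ref{Q2}, $c=L_{ce}$ and $L_xe=x$.
So $x\mapsto L_x$ is an algebra isomorphism from $Q$ onto $C$, although we never need this.
The vector $m^\dag e$ takes the place of the sum $\sum_\beta\beta\xz\beta^*$ over a finite basis in \cite{Wat90} and \cite[Lem.~3.11]{CHPJP22}.
We avoid bases because it is enough for this vector to be a \emph{limit} of finite sums of elementary tensors, which is automatic.
\end{rem}

\subsection{The equivalence}

\begin{thm*}[Theorem \ref{thm:main}]
The inclusion $\iota:\CAlg\to\QSys(\CAlg)$ is a $\dag$ 2-equivalence.
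\end{thm*}
\begin{proof}
By \ref{M2}, the actions on a $1_A-1_B$ bimodule are the unitors, and every 2-morphism intertwines these.
So $\iota$ is a $\dag$-isomorphism on hom categories.
By Proposition \ref{prop:split} and Lemma \ref{lem:formal}, every Q-system $Q$ has a unitary adjoint equivalence $(X_Q,Y_Q,w_Q,v_Q)$ with an object $\iota(C_Q)$.
A 2-functor which is an equivalence on hom categories and is surjective on objects up to adjoint equivalence is a 2-equivalence \cite[Thm.~7.4.1]{JY21}.

To see that the inverse respects the dagger structure, we write out its usual construction.
Choose the identity equivalence when $Q$ is trivial.
For a $P-Q$ bimodule $M$ and an intertwiner $f$, set
$$
R(Q):=C_Q,
\qquad
R(M):=Y_P\otimes_PM\otimes_QX_Q,
\qquad
R(f):=\id\otimes f\otimes\id.
$$
The tensorator $R(M)\xz R(N)\to R(M\otimes_QN)$ is $\id\otimes w_Q\otimes\id$, and the unit constraint is $v_Q^\dag$.
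Both are unitary.
They are associative by the interchange law and unital by \eqref{eq:zigzag}.
Thus $R$ is a $\dag$ 2-functor, and $R\iota$ is the identity up to unitors.
Again by the interchange law and \eqref{eq:zigzag}, the unitaries
$$
w_P\otimes\id:X_P\otimes R(M)\to M\otimes_QX_Q
\qquad\text{and}\qquad
\id\otimes w_Q^\dag:Y_P\otimes_PM\to R(M)\otimes Y_Q
$$
make $(X_Q)$ and $(Y_Q)$ into pseudonatural transformations between the identity and $\iota R$, which are mutually inverse via the unitary modifications $(w_Q)$ and $(v_Q)$.
\end{proof}

We close by noting that the unit of $B$ is inessential.

\begin{rem}
Theorem \ref{thm:main} also holds for arbitrary $\rm C^*$-algebras and nondegenerate correspondences (compare the remark at the end of \cite[\S3]{Cri21}).
Replacing $e$ by any $x\in Q$ in the proof of Lemma \ref{lem:key} gives $m^\dag L_x=\Phi(m^\dag x)$.
So $m^\dag C\subset Z$, which is all that the construction of $\varepsilon^\dag$ requires.
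By nondegeneracy of $Q$, the operators $\pi(b)L_x=L_{bx}$ span a dense subspace of $C$, and their adjoints $T_x^\dag m^\dag\pi(b^*)$ lie in $T_x^\dag Z\subset C$.
Thus $C$ is a $\rm C^*$-algebra and $X$ is nondegenerate, while $Y$ is nondegenerate because $\pi(B)\subset C$.
The rest of the proof is unchanged.
\end{rem}

{\footnotesize
\begin{thebibliography}{CHPJP22}

\bibitem[BLM04]{BLM04}
David P. Blecher and Christian Le Merdy.
\newblock {\em Operator algebras and their modules---an operator space approach}.
\newblock Oxford University Press, 2004.

\bibitem[CHPJP22]{CHPJP22}
Quan Chen, Roberto Hern\'andez Palomares, Corey Jones, and David Penneys.
\newblock Q-system completion for $\rm C^*$ 2-categories.
\newblock {\em J. Funct. Anal.}, 283(3):109524, 2022. arXiv:2105.12010.

\bibitem[Cri21]{Cri21}
Tyrone Crisp.
\newblock Frobenius $C^*$-algebras and local adjunctions of $C^*$-correspondences, 2021.
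\newblock arXiv:2108.08345.

\bibitem[DR18]{DR18}
Christopher L. Douglas and David J. Reutter.
\newblock Fusion 2-categories and a state-sum invariant for 4-manifolds, 2018.
\newblock arXiv:1812.11933.

\bibitem[Gho23]{Gho23}
Mainak Ghosh.
\newblock Q-system completeness of unitary connections, 2023.
\newblock arXiv:2302.04921.

\bibitem[GJF19]{GJF19}
Davide Gaiotto and Theo Johnson-Freyd.
\newblock Condensations in higher categories, 2019.
\newblock arXiv:1905.09566.

\bibitem[GY20]{GY20}
Luca Giorgetti and Wei Yuan.
\newblock Realization of rigid $\rm C^*$-bicategories as bimodules over type $\rm II_1$ von Neumann algebras, 2020.
\newblock arXiv:2010.01072.

\bibitem[Hen14]{Hen14}
Andr\'e Henriques.
\newblock Three-tier CFTs from Frobenius algebras.
\newblock In {\em Topology and field theories}, volume 613 of {\em Contemp. Math.}, pages 1--40. Amer. Math. Soc., 2014.

\bibitem[HR18]{HR18}
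Chris Heunen and Manuel L. Reyes.
\newblock Frobenius structures over Hilbert $\rm C^*$-modules.
\newblock {\em Comm. Math. Phys.}, 361(2):787--824, 2018.

\bibitem[JY21]{JY21}
Niles Johnson and Donald Yau.
\newblock {\em 2-dimensional categories}.
\newblock Oxford University Press, 2021.

\bibitem[KPW04]{KPW04}
Tsuyoshi Kajiwara, Claudia Pinzari, and Yasuo Watatani.
\newblock Jones index theory for Hilbert $C^*$-bimodules and its equivalence with conjugation theory.
\newblock {\em J. Funct. Anal.}, 215(1):1--49, 2004.

\bibitem[Lon94]{Lon94}
Roberto Longo.
\newblock A duality for Hopf algebras and for subfactors. I.
\newblock {\em Comm. Math. Phys.}, 159(1):133--150, 1994.

\bibitem[LR04]{LR04}
Roberto Longo and Karl-Henning Rehren.
\newblock Local fields in boundary conformal QFT.
\newblock {\em Rev. Math. Phys.}, 16(7):909--960, 2004.

\bibitem[Vic11]{Vic11}
Jamie Vicary.
\newblock Categorical formulation of finite-dimensional quantum algebras.
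\newblock {\em Comm. Math. Phys.}, 304(3):765--796, 2011.

\bibitem[Wat90]{Wat90}
Yasuo Watatani.
\newblock Index for $C^*$-subalgebras.
\newblock {\em Mem. Amer. Math. Soc.}, 83(424), 1990.

\bibitem[Zit07]{Zit07}
Pasquale A. Zito.
\newblock 2-$C^*$-categories with non-simple units.
\newblock {\em Adv. Math.}, 210(1):122--164, 2007.

\end{thebibliography}
}
\end{document}
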